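# EFFICIENT ESTIMATION IN TIME SERIES WITH INDEPENDENT INNOVATIONS BY SHUFFLING RESIDUALS

Claude

*Autonomous unpublished manuscript*

Consider a stationary and ergodic time series that is generated from independent innovations by an invertible recursion. The recursion depends on a finite-dimensional parameter and is otherwise arbitrary, and the innovation distribution is unknown. We prove that the semiparametric efficiency bounds of such a model are attained whenever it is differentiable in quadratic mean, has continuous residuals and nonsingular efficient information, and admits an $n^{1/2}$-consistent estimator of the parameter. This holds for the parameter and for every functional that has a regular and asymptotically linear estimator. It holds in particular for expectations of discontinuous functions under the invariant law. To improve an estimator, we shuffle the residuals, run the recursion again and take the median of the resulting estimates. The efficient score is learned sequentially from finite differences. The construction needs no location-scale structure, no mixing rate and no further smoothness of the innovation density.

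**1. Introduction.** Efficient estimators for the parameters of time series with unknown innovation distribution have been obtained model by model. Following Bickel (1982), they were constructed for ARMA processes by Kreiss (1987), for nonlinear autoregression by Koul and Schick (1997), for location-scale models by Drost, Klaassen and Werker (1997) and for linear processes by Schick and Wefelmeyer (2002). In these models the observation is an affine function of the current innovation, and the efficient score can be estimated through the derivative of a density. For independent observations, Chen and Bickel (2006) treat independent components, and Poirier (2017) treats more general independence restrictions, both under smoothness conditions. The general constructions of Schick (1986, 2001) and Klaassen (1987) presuppose a nearly unbiased estimator of the efficient score. Such an estimator need not exist: Ritov and Bickel (1990) give models with positive information in which the bound cannot be attained.

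Less is known about functionals of the invariant law. The empirical estimator is efficient for a Markov chain with unspecified transition distribution [Greenwood and Wefelmeyer (1995)], but it ignores the independence of the innovations. Schick and Wefelmeyer (2004) use $U$-statistics of increasing order to estimate expectations of smooth functions of a linear process efficiently. They name step functions and joint laws as further problems. Nonlinear models have been studied at a fixed horizon; see Müller, Schick and Wefelmeyer (2006) for prediction and Vianna (2026) for impulse responses. For $n^{1/2}$-consistent density estimators, see Schick and Wefelmeyer (2007) and Truquet (2019).

This paper solves both estimation problems for the general model

$$Y_t=F_\vartheta(X_t,Y_{t-1},Y_{t-2},\dots),$$

in which the innovation $X_t$ can be recovered from the observations when $\vartheta$ is known. Under the conditions named in the abstract we prove the following.

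1. There is an efficient estimator of $\vartheta$ (Theorem 4.1).
2. Every regular and asymptotically linear estimator of a functional can be turned into an efficient one (Theorems 5.1 and 5.2). This applies to empirical estimators of the invariant law (Theorem 7.1).
3. If differentiability is locally uniform and independence alone gives nonsingular information, then a consistent preliminary estimator is enough (Theorem 6.1).

These models therefore behave like parametric ones, for which Le Cam showed that differentiability in quadratic mean is all the smoothness one needs. The estimators do not depend on the true parameter or innovation distribution. They are efficient at every point at which the conditions hold.

Some limitations should be kept in mind. Our estimators rely on the model being correct. We do not treat infinite-dimensional $\vartheta$, innovations that cannot be recovered, or functionals for which no asymptotically linear estimator is at hand. The tuning constants in Section 4 are chosen for the proof, and we make no claim about small samples.

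The construction has three steps, which are easiest to see for $Y_t=m_\vartheta(Y_{t-1})+X_t$ and the empirical estimator $T_n$ of $E[h(Y_0)]$.

First let $\vartheta$ be known. Then the innovations are observed, and their order carries no information. Put them in random order, run the recursion again from $Y_0$ and recompute $T_n$. The mean over all orders is a $U$-statistic of order $n$. If $T_n$ is approximated by an average of martingale differences $D(X_t,Y_{t-1})$, then shuffling preserves the part $E(D\mid X_t)$ and turns the rest into centered Gaussian noise. The median over shuffles removes this noise.

Second, let $\vartheta$ be within order $n^{-1/2}$ of the true value. Then the residuals are exactly independent under a contiguous law, and the first step applies under that law. No derivative of $h$ is involved.

Third, we estimate $\vartheta$ efficiently. The score at time $t$ is learned from the past by an algorithm with a pathwise guarantee, so ergodicity suffices. It is centered with the residuals that are still to come, which removes the bias.

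The closest earlier use of permutation invariance is that of Hallin and Werker (2003); see also Hallin, Werker and Zhou (2026). They condition the central sequence on the residual ranks. This attains the bound for $\vartheta$ at a chosen density, and everywhere if a suitably consistent density estimator is supplied. We condition on the complementary order statistics, and we construct the score estimator in general. Permuting pieces of a path to reduce variance appears in Calvin and Nakayama (1998). We also use Le Cam's discretization, the substitution principle [Klaassen and Putter (2005)], score matching [Cox (1985), Hyvärinen (2005)], online gradient descent [Zinkevich (2003)], forward deviations [Arellano and Bover (1995)], subsampling [Politis and Romano (1994)] and minimum distance from independence [Brown and Wegkamp (2002)].

Section 2 describes the model and its local structure. Section 3 studies shuffling, and Section 4 estimates the parameter. Section 5 combines the two and incorporates constraints such as centered innovations. Section 6 treats preliminary estimators. In Section 7 we apply the results to invariant laws, and in Section 8 we compute the gain in an example.

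**2. The model and its local structure.** Let $\mathbb X=\mathbb X_1\times\dots\times\mathbb X_q$ and $\mathbb Y$ be Polish spaces, let $\rho\le1$ be a metric for $\mathbb X$, and let $\Theta\subset\mathbb R^d$ be open. For each $\vartheta\in\Theta$ and each past $\mathbf y\in\mathbb Y^{\mathbb N}$ we are given a bijection $F_\vartheta(\cdot,\mathbf y)$ from $\mathbb X$ onto $\mathbb Y$, with inverse $R_\vartheta(\cdot,\mathbf y)$. Both maps are jointly measurable in their two arguments. Under the true law $\mathbb P$ the process is stationary and ergodic, and

$$Y_t=F_{\vartheta_0}(X_t,\mathbf Y_{t-1}),\qquad \mathbf Y_{t-1}=(Y_{t-1},Y_{t-2},\dots).$$

The innovation $X_t$ is independent of $\mathcal F_{t-1}=\sigma(\mathbf Y_{t-1})$ and has an unknown distribution $P=P_1\times\dots\times P_q$. The case $q=1$ is the usual one. Larger $q$ allows independent components and i.i.d. covariates.

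We also allow a known constraint $P\psi=0$. Each entry of the vector $\psi$ is a square-integrable function of one component of $x$, and $C=P\psi\psi^\top$ is nonsingular. Without a constraint, all terms involving $\psi$ are to be omitted.

We observe $Y_{1-r},\dots,Y_n$, where $r=r(n)$ is nondecreasing. Let $\tilde{\mathbf Y}_{t-1}$ be $\mathbf Y_{t-1}$ with the unobserved entries replaced by a fixed point. The residuals are $X_t(\vartheta)=R_\vartheta(Y_t,\tilde{\mathbf Y}_{t-1})$. Sums over $t$ run from $1$ to $n$, and $E_{t-1}$ denotes conditional expectation given $\mathcal F_{t-1}$.

Let $L_2$ be the space of functions $f(x,\mathbf y)$ with $\|f\|^2=E[f(X_1,\mathbf Y_0)^2]<\infty$. For column vectors of such functions put $\langle f,g\rangle=E[fg^\top]$. Write $f_t=f(\cdot,\mathbf Y_{t-1})$, and $\|\cdot\|_P$ for the norm of $L_2(P)$. We need three subspaces:

- $\mathcal D$ consists of the $f$ with $Pf(\cdot,\mathbf y)=0$ for all $\mathbf y$.
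- $\mathcal A\subset\mathcal D$ consists of the additive functions $g_1(x_1)+\dots+g_q(x_q)$ with $P_jg_j=0$.
- $\mathcal D^\circ$ is the orthogonal complement of $\mathcal A$ in $\mathcal D$.

For $f\in\mathcal D$ write $f=\bar f+f^\circ$ with $\bar f\in\mathcal A$ and $f^\circ\in\mathcal D^\circ$. The projections onto the three spaces are combinations of conditional expectations, so each space has a dense set of bounded functions. Call $f$ *bounded Lipschitz* if it is bounded, and Lipschitz in $x$ uniformly in $\mathbf y$. Such functions are dense in $L_2$ and in $\mathcal D$. For $f\in\mathcal D$ put

$$S_n(f)=n^{-1/2}\sum_t f_t(X_t),\qquad S_n(f,\vartheta)=n^{-1/2}\sum_t f_t(X_t(\vartheta)).$$

An estimator $T_n$ of $\kappa$ is *asymptotically linear* with *influence function* $D\in\mathcal D$ if $n^{1/2}(T_n-\kappa)=S_n(D)+o_p(1)$.

Let $K_t$ and $K_t^\vartheta$ be the images of $P$ under $F_{\vartheta_0}(\cdot,\mathbf Y_{t-1})$ and $F_\vartheta(\cdot,\tilde{\mathbf Y}_{t-1})$. For $v\in L_2(P)$ define

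$$[v]_t=v(R_{\vartheta_0}(\cdot,\mathbf Y_{t-1}))\sqrt{K_t},\qquad [v]_t^\vartheta=v(R_\vartheta(\cdot,\tilde{\mathbf Y}_{t-1}))\sqrt{K_t^\vartheta}.$$

The square roots are those of densities with respect to a common dominating measure, whose $L_2$ inner product and norm we denote by $(\cdot,\cdot)_H$ and $\|\cdot\|_H$. Both maps are linear isometries. For $f\in L_2$ we abbreviate $[f_t]_t$ by $[f]_t$, and similarly for $[f]_t^\vartheta$.

ASSUMPTION DQM. There is a $\lambda\in\mathcal D^d$ such that, along every sequence $u\to0$,

$$\frac1n\sum_t\big\|[1]_t^{\vartheta_0+u}-[1]_t-\tfrac12u^\top[\lambda]_t\big\|_H^2=o_p(|u|^2+n^{-1}),\tag{2.1}$$

$$\frac1n\sum_tE_{t-1}\,\rho(X_t(\vartheta_0+u),X_t)=o_p(1).\tag{2.2}$$

For a Markov chain of order $r$, condition (2.1) follows from ordinary differentiability in quadratic mean of the transition distribution at $\vartheta_0$. Condition (2.2) then says that $\vartheta\mapsto X_1(\vartheta)$ is continuous in probability at $\vartheta_0$. For infinite order, the two conditions also require the unobserved past to be negligible. Assumption DQM is in force throughout.

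LEMMA 2.1. *If $\vartheta_n\to\vartheta_0$ and $f\in L_2$, then $n^{-1}\sum_t\|[f]_t^{\vartheta_n}-[f]_t\|_H^2=o_p(1)$.*

PROOF. By the isometries and the ergodic theorem, we may take $f$ bounded Lipschitz, with bound and Lipschitz constant $L$. Then

$$\|[f]_t^{\vartheta_n}-[f]_t\|_H^2\le2L^2\|[1]_t^{\vartheta_n}-[1]_t\|_H^2+2L^2E_{t-1}\rho(X_t(\vartheta_n),X_t).$$

Now use (2.1) and (2.2). □

A *local sequence* is a deterministic sequence $\vartheta_n=\vartheta_0+n^{-1/2}u_n$ with $u_n$ bounded. For bounded $g=\sum_jg_j\in\mathcal A$, let $P_{n,g}$ have $P$-density $\prod_j(1+n^{-1/2}g_j)$. Let $Q_{n,u_n,g}$ be the law under which $\mathbf Y_0$ has its true distribution and $Y_t$ is generated by $F_{\vartheta_n}(\cdot,\tilde{\mathbf Y}_{t-1})$ from new i.i.d. innovations with distribution $P_{n,g}$. Put $Q_n=Q_{n,u_n,0}$. Under $Q_n$ the residuals $X_t(\vartheta_n)$ are i.i.d. with distribution $P$ and independent of $\mathcal F_0$.

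We shall often use Lenglart's inequality. For a martingale $M$ started at $0$ with predictable variation $V$, it gives $\Pr(|M|>\varepsilon)\le\eta/\varepsilon^2+\Pr(V>\eta)$.

LEMMA 2.2. *If $u_n\to u$ and $s=u^\top\lambda+g$, then, on $\mathcal F_n$,*

$$\log\frac{dQ_{n,u_n,g}}{d\mathbb P}=S_n(s)-\tfrac12\|s\|^2+o_p(1).$$

PROOF. The square root of the transition distribution is $[1]_t^{\vartheta_n}+\frac12n^{-1/2}[g]_t^{\vartheta_n}+O(n^{-1})$. By (2.1) and Lemma 2.1, its squared distances from $[1]_t+\frac12n^{-1/2}[s]_t$ sum to $o_p(1)$.

Let $(1+\zeta_t)^2$, with $\zeta_t\ge-1$, be the density of its absolutely continuous part with respect to $K_t$, evaluated at $Y_t$. Then the singular masses sum to $o_p(1)$, and so do the terms $E_{t-1}(\zeta_t-\frac12n^{-1/2}s_t(X_t))^2$. It follows that $\max_t|\zeta_t|=o_p(1)$, that $\sum\zeta_t^2$ and $\sum E_{t-1}\zeta_t^2$ tend to $\|s\|^2/4$, and that $2\sum(\zeta_t-E_{t-1}\zeta_t)=S_n(s)+o_p(1)$. Since transition distributions have mass one, $2\sum E_{t-1}\zeta_t=-\sum E_{t-1}\zeta_t^2+o_p(1)$. Finally, $2\sum\log(1+\zeta_t)=2\sum\zeta_t-\sum\zeta_t^2+o_p(1)$. □

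By the martingale central limit theorem and a subsequence argument, $Q_n$ and $\mathbb P$ are mutually contiguous for every local sequence. Statements in probability may therefore be proved under either law.

LEMMA 2.3. *For every $f\in\mathcal D$ and every local sequence,*

$$S_n(f,\vartheta_n)=S_n(f)-\langle f,\lambda\rangle u_n+o_p(1).$$

PROOF. First let $f$ be bounded Lipschitz, and let $\vartheta=\vartheta_0+u$ with $u\to0$. The function $\phi_t=f_t(R_\vartheta(\cdot,\tilde{\mathbf Y}_{t-1}))$ has mean zero under $K_t^\vartheta$. Hence, under $\mathbb P$,

$$E_{t-1}f_t(X_t(\vartheta))=-\big(\phi_t([1]_t+[1]_t^\vartheta),\,[1]_t^\vartheta-[1]_t\big)_H.$$

In mean square over $t$, the first argument is $2[f]_t+o_p(1)$ by Lemma 2.1, and the second is described by (2.1). The Cauchy–Schwarz inequality and the ergodic theorem give

$$\frac1n\sum_tE_{t-1}f_t(X_t(\vartheta_0+u))=-\langle f,\lambda\rangle u+o_p(|u|+n^{-1/2}).\tag{2.3}$$

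This identifies the compensator of $S_n(f,\vartheta_n)-S_n(f)$. The martingale part has predictable variation $o_p(1)$ by (2.2).

For general $f$, take a bounded Lipschitz $f'\in\mathcal D$ close to $f$. Then $S_n(f-f')$ is a martingale under $\mathbb P$, and $S_n(f-f',\vartheta_n)$ is one under $Q_n$. Both have predictable variation $n^{-1}\sum\|f_t-f'_t\|_P^2$, which tends to $\|f-f'\|^2$. By Lenglart's inequality and contiguity, both are asymptotically small in probability if $\|f-f'\|$ is small. □

We can now describe efficiency. Let $\mathcal N=\{g\in\mathcal A:\langle g,\psi\rangle=0\}$. For bounded $g\in\mathcal N$ the distribution $P_{n,g}$ meets the constraint. Such $g$ are dense in $\mathcal N$: approximate by bounded functions, and correct with a bounded $\chi$ for which $\langle\psi,\chi\rangle$ is invertible. Fix a dense linear subspace $\mathcal N_0$ of bounded functions in $\mathcal N$.

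The tangent space is $\mathcal T=\{u^\top\lambda+g:u\in\mathbb R^d,\ g\in\mathcal N\}$. With $B=\langle\psi,\lambda\rangle$ and $J^\circ=\langle\lambda^\circ,\lambda^\circ\rangle$, the efficient score and information are

$$\lambda_*=\lambda^\circ+B^\top C^{-1}\psi,\qquad J_*=J^\circ+B^\top C^{-1}B.$$

If $J_*$ is nonsingular, the projection of $D\in\mathcal D$ onto $\mathcal T$ is

$$\Pi D=\bar D-b^\top C^{-1}\psi+c^\top J_*^{-1}\lambda_*,\qquad b=\langle\psi,D\rangle,\quad c=\langle\lambda^\circ,D\rangle+B^\top C^{-1}b.\tag{2.4}$$

An estimator $T_n$ of a functional $\kappa(\vartheta,P)$ is *regular* if $n^{1/2}(T_n-\kappa(\vartheta_0+n^{-1/2}u,P_{n,g}))$ has the same limit law under all $Q_{n,u,g}$ with $g\in\mathcal N_0$. It is *efficient* if it is also least dispersed among regular estimators.

By Le Cam's third lemma, an estimator with influence function $D$ is regular if and only if $\kappa$ has derivative $\langle D,u^\top\lambda+g\rangle$ in each direction $(u,g)$. In that case an estimator with influence function $\Pi D$ is efficient, by the convolution theorem [van der Vaart and Wellner (1996), Theorem 3.11.2]. For $\vartheta$ itself, the efficient influence function is $J_*^{-1}\lambda_*$. Nothing changes if $Q_{n,u,g}$ is replaced by laws within $o(1)$ of it in total variation. Section 7 uses this for the stationary laws.

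**3. Shuffling the residuals.** Fix a local sequence. Let $\hat P_t$ be the product over $j$ of the empirical distributions of the $j$th components of $X_t(\vartheta_n),\dots,X_n(\vartheta_n)$, and put $N_t=n-t+1$. We first show that $\hat P_t$ can replace the unknown $P$ in centering functions close to $\mathcal D^\circ$.

For $v\in L_2(P)$ let $v^{(1)}$ be its projection onto $\mathcal A$. If $f\in\mathcal D^\circ$, the stationary sequence $f_t^{(1)}$ in $L_2(P)$ has mean $\bar f=0$. It differs from $M^{-1}\sum_{i=0}^{M-1}f^{(1)}_{t-i}$ by a telescoping term, and this average tends to $0$ by the mean ergodic theorem. Hence for each $\varepsilon>0$ there is a stationary square-integrable sequence $z_t$ in $L_2(P)$ with

$$E\|f_t^{(1)}-(z_t-z_{t-1})\|_P^2<\varepsilon^2.\tag{3.1}$$

LEMMA 3.1. *Let $f\in\mathcal D^\circ$. Let $v_t$ be $\mathcal F_{t-1}$-measurable random functions on $\mathbb X$, possibly depending on $n$, with $|v_t|\le2n^{1/8}$ and $n^{-1}\sum_t\|v_t-f_t\|_P^2=o_p(1)$. Then*

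$$n^{-1/2}\sum_t\big(v_t(X_t(\vartheta_n))-\hat P_tv_t\big)=S_n(f,\vartheta_n)+o_p(1).$$

PROOF. We work under $Q_n$. By Lenglart's inequality the assertion holds with $P$ in place of $\hat P_t$. It remains to show that $\sum(\hat P_t-P)v_t=o_p(n^{1/2})$.

Use the Hoeffding decomposition $v_t=Pv_t+v_t^{(1)}+\sum_{|A|\ge2}v_t^A$ with respect to $P_1\times\dots\times P_q$. Since $v_t^A$ is degenerate in each of its variables,

$$E_{t-1}(\hat P_tv_t^A)^2=N_t^{-|A|}\|v_t^A\|_P^2.\tag{3.2}$$

The terms with $|A|\ge2$ thus contribute $O_p(n^{1/8}\log n)$. The additive terms sum to

$$\sum_s\omega_s(X_s(\vartheta_n)),\qquad\omega_s=\sum_{t\le s}v_t^{(1)}/N_t.$$

This is a martingale, so it suffices to show that $\sum_s\|\omega_s\|_P^2=o_p(n)$.

The dual Hardy inequality $\sum_i(\sum_{k\ge i}a_k/k)^2\le4\sum_ka_k^2$ gives $\sum_s\|\sum_{t\le s}y_t/N_t\|_P^2\le4\sum_t\|y_t\|_P^2$ for all $y_t\in L_2(P)$. Split $v_t^{(1)}$ into

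$$(v_t-f_t)^{(1)},\qquad f_t^{(1)}-(z_t-z_{t-1}),\qquad z_t-z_{t-1}.$$

The first part contributes $o_p(n)$. By (3.1) and the ergodic theorem, the second contributes at most $4\varepsilon^2n+o_p(n)$. For the third, summation by parts gives, under $\mathbb P$,

$$E\Big\|\sum_{t\le s}(z_t-z_{t-1})/N_t\Big\|_P^2\le4N_s^{-2}E\|z_0\|_P^2,$$

so it contributes $O_p(1)$. Since $\varepsilon$ is arbitrary, the proof is complete. □

Let $T_n$ be a real-valued estimator. To *shuffle at $\vartheta$*, rearrange each of the $q$ components of $X_1(\vartheta),\dots,X_n(\vartheta)$ by its own uniform random permutation. Keep $Y_{1-r},\dots,Y_0$, and generate a new series from these innovations with $F_\vartheta$. Let $T_n^*(\vartheta)$ be the value of $T_n$ for the new series, and let $M_n(\vartheta)$ be the smallest median of $T_n^*(\vartheta)$ given the data.

THEOREM 3.1. *Let $T_n$ have influence function $D$. Then, for every local sequence,*

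$$n^{1/2}(M_n(\vartheta_n)-\kappa)=S_n(\bar D)+\langle D,\lambda^\circ\rangle u_n+o_p(1).$$

*The conditional law of $n^{1/2}(T_n^*(\vartheta_n)-M_n(\vartheta_n))$ given the data converges weakly to $N(0,\|D^\circ\|^2)$ in probability.*

PROOF. We work under $Q_n$ and put $\mathcal G_t=\mathcal F_t\vee\sigma(\hat P_1)$. Given $\mathcal G_0$, the $q$ components of the residuals are in independent uniform random orders. This has two consequences. The law of $T_n^*(\vartheta_n)$ given the data is the law of $T_n$ given $\mathcal G_0$. The law of $X_t(\vartheta_n)$ given $\mathcal G_{t-1}$ is $\hat P_t$.

Let $f\in\mathcal D^\circ$ be bounded. Then $\xi_t=f_t(X_t(\vartheta_n))-\hat P_tf_t$ are bounded martingale differences with respect to $\mathcal G_t$. Formula (3.2) also holds for $|A|=1$, so $E(\hat P_tf_t)^2=O(1/N_t)$. Moreover, $f_t^2(X_t(\vartheta_n))-Pf_t^2$ are bounded martingale differences with respect to $\mathcal F_t$. Hence $n^{-1}\sum\xi_t^2\to\|f\|^2$ in probability.

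The martingale property and this convergence persist under $Q_n(\cdot\mid A_n)$, for any $A_n\in\mathcal G_0$ with probabilities bounded away from zero. The martingale central limit theorem [Hall and Heyde (1980), Theorem 3.2] and Lemma 3.1 therefore give

$$E\Big[\mathbf 1_{A_n}\big(e^{izS_n(f,\vartheta_n)}-e^{-z^2\|f\|^2/2}\big)\Big]\to0$$

for all $A_n\in\mathcal G_0$ and $z\in\mathbb R$. Thus the conditional characteristic function converges in mean, and the law of $S_n(f,\vartheta_n)$ given $\mathcal G_0$ tends to $N(0,\|f\|^2)$ in probability. Approximation, as in Lemma 2.3, extends this to all $f\in\mathcal D^\circ$.

By contiguity and Lemma 2.3,

$$n^{1/2}(T_n-\kappa)=\big\{S_n(\bar D,\vartheta_n)+\langle D,\lambda\rangle u_n\big\}+S_n(D^\circ,\vartheta_n)+o_p(1).$$

The term in braces is $\mathcal G_0$-measurable because $\bar D$ is additive. The conditional law of the rest tends to $N(0,\|D^\circ\|^2)$, whose only median is $0$. Hence $n^{1/2}(M_n(\vartheta_n)-\kappa)$ equals the term in braces up to $o_p(1)$. Apply Lemma 2.3 to $\bar D$ to finish. □

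REMARK 3.1. The sample median of any number of independent shuffles tending to infinity has the same expansion. Indeed, with probability tending to one it lies between the conditional quantiles of orders $\frac12\pm\varepsilon$. We use the median because contiguity controls probabilities but not moments. For a Markov chain with known $\vartheta$, the mean over all shuffles is the Rao–Blackwell improvement of $T_n$ and has no larger risk for any convex loss.

**4. Estimating the parameter.** Fix a standard unit vector $e\in\mathbb R^d$. We estimate $e^\top\lambda$ and $e^\top\bar\lambda$ by the same algorithm, run with two dictionaries $A_1,A_2,\dots$ of subsets of $\mathbb X\times\mathbb Y^{\mathbb N}$.

- The first is a countable algebra that generates the Borel sets and whose members depend on finitely many coordinates.
- The second consists of the sets $\{x_j\in A\}$, $j=1,\dots,q$, with $A$ in a countable algebra that generates the Borel sets of $\mathbb X_j$.

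For $w\in\ell_2$ put $v^w=\sum_i2^{-i}w_i\mathbf 1_{A_i}$, so that $|v^w|\le|w|$, and write $\tilde v_t^w=v^w(\cdot,\tilde{\mathbf Y}_{t-1})$. The functions $v^w$ with finitely supported $w$ are dense in $L_2$ for the first dictionary, and in $\mathbb R\oplus\mathcal A$ for the second. Let $\mu$ be the projection of $e^\top\lambda$ onto the respective space. Thus $\mu=e^\top\lambda$ or $\mu=e^\top\bar\lambda$.

Given $\vartheta$, set $\delta=n^{-1/4}$ and

$$X_t'=R_\vartheta\big(F_{\vartheta+\delta e}(X_t(\vartheta),\tilde{\mathbf Y}_{t-1}),\tilde{\mathbf Y}_{t-1}\big),$$

$$L_t(w)=\tilde v_t^w(X_t(\vartheta))^2-2\delta^{-1}\big(\tilde v_t^w(X_t')-\tilde v_t^w(X_t(\vartheta))\big).$$

Start with $w_1=0$, and let $w_{t+1}$ be the projection of $w_t-n^{-3/4}\nabla L_t(w_t)$ onto the ball of radius $n^{1/8}$. The function $v_t=\tilde v_t^{w_t}$ is $\mathcal F_{t-1}$-measurable.

LEMMA 4.1. *For either dictionary and for $\vartheta=\vartheta_n$ a local sequence,*

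$$V_n^2=n^{-1}\sum_t\|v_t-\mu_t\|_P^2=o_p(1).$$

PROOF. On the ball, $L_t$ is convex, $|L_t|\le5n^{3/8}$ and $|\nabla L_t|\le6n^{1/4}$. Projection does not increase distances, so for $w$ in the ball

$$L_t(w_t)-L_t(w)\le\tfrac12n^{3/4}\big(|w_t-w|^2-|w_{t+1}-w|^2\big)+18n^{-1/4}.$$

The sum over $t$ is at most $n^{3/4}(|w|^2/2+18)$. We work under $Q_n$. Replacing the losses by their conditional expectations changes their averages by $O_p(n^{-1/8})$. For fixed $w$ we obtain

$$\frac1n\sum_tE_{t-1}L_t(w_t)\le\frac1n\sum_tE_{t-1}L_t(w)+o_p(1).\tag{4.1}$$

Next we calculate these expectations. Put $\eta_t=[1]_t^{\vartheta_n+\delta e}-[1]_t^{\vartheta_n}$ and $\tau_t=2\delta^{-1}\eta_t-[e^\top\lambda]_t^{\vartheta_n}$. Two applications of (2.1), together with Lemma 2.1, show that

$$n^{-1}\sum\|\tau_t\|_H^2=o_p(1),\qquad n^{-1}\sum\|\eta_t\|_H^2=O_p(\delta^2).$$

Let $v=\tilde v_t^w$ with $w$ in the ball and $\mathcal F_{t-1}$-measurable, and let $\phi=v(R_{\vartheta_n}(\cdot,\tilde{\mathbf Y}_{t-1}))$. Then

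$$E_{t-1}\big(v(X_t')-v(X_t(\vartheta_n))\big)=\int\phi\,d(K_t^{\vartheta_n+\delta e}-K_t^{\vartheta_n})=2([v]_t^{\vartheta_n},\eta_t)_H+(\phi\eta_t,\eta_t)_H.$$

Consequently

$$\big|E_{t-1}L_t(w)-\|v\|_P^2+2P(v\,e^\top\lambda_t)\big|\le2\|v\|_P\|\tau_t\|_H+2n^{3/8}\|\eta_t\|_H^2.\tag{4.2}$$

The last term has average $O_p(n^{-1/8})$.

If $w$ has finite support, then $\tilde v_t^w=v^w_t$ for all $t$ beyond a fixed index. By (4.2) and the ergodic theorem, the right side of (4.1) tends to $\|v^w-\mu\|^2-\|\mu\|^2$. The left side equals

$$V_n^2-\|\mu\|^2-\frac2n\sum_tP\big(v_t(e^\top\lambda_t-\mu_t)\big)+o_p(1)(1+V_n).$$

For the first dictionary the sum is zero. For the second, $v_t$ is a constant plus an additive function, so the summands are $P(v_tf_t^{(1)})$ with $f=e^\top\lambda^\circ$. Use (3.1). Since $v_1=0$, $|v_n|\le n^{1/8}$ and $|v_{t+1}-v_t|\le6n^{-1/2}$, summation by parts gives $n^{-1}\sum P(v_t(z_t-z_{t-1}))=o_p(1)$. What remains of the average is bounded by the Cauchy–Schwarz inequality. In both cases,

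$$V_n^2\le\|v^w-\mu\|^2+(2\varepsilon+o_p(1))(V_n+\|\mu\|+1).$$

Both $\varepsilon$ and $\|v^w-\mu\|$ can be made arbitrarily small. □

Let $v_t^\circ$ be the output for the first dictionary minus the output for the second. Let $\Lambda_n(\vartheta)$ be the vector whose entry in direction $e$ is

$$n^{-1/2}\sum_t\big(v_t^\circ(X_t(\vartheta))-\hat P_tv_t^\circ\big),$$

with $\hat P_t$ computed at $\vartheta$. Put $\Psi_n(\vartheta)=n^{-1/2}\sum_t\psi(X_t(\vartheta))$. Lemmas 4.1, 3.1 and 2.3 give, for every local sequence,

$$\Lambda_n(\vartheta_n)=S_n(\lambda^\circ)-J^\circ u_n+o_p(1),\qquad\Psi_n(\vartheta_n)=S_n(\psi)-Bu_n+o_p(1).\tag{4.3}$$

Let $\tilde\vartheta$ be an $n^{1/2}$-consistent estimator, rounded to the grid $n^{-1/2}\mathbb Z^d$. Outside an event of small probability it takes a bounded number of values. An expansion valid for all local sequences therefore holds at $\tilde\vartheta$ and at the neighboring grid points.

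For a statistic $G_n(\vartheta)$, let $\Delta G_n$ be the matrix with columns $G_n(\tilde\vartheta+n^{-1/2}e_j)-G_n(\tilde\vartheta)$, $j=1,\dots,d$. Define

$$\hat B=-\Delta\Psi_n,\qquad\hat C=\frac1n\sum_t(\psi\psi^\top)(X_t(\tilde\vartheta)),\qquad\hat J=-\Delta\Lambda_n+\hat B^\top\hat C^{-1}\hat B,$$

$$\hat\vartheta=\tilde\vartheta+n^{-1/2}\hat J^{-1}\big(\Lambda_n(\tilde\vartheta)+\hat B^\top\hat C^{-1}\Psi_n(\tilde\vartheta)\big).$$

If a matrix is singular or a parameter falls outside $\Theta$, estimators are given arbitrary values. By (4.3) and the law of large numbers under $Q_n$, the three matrices are consistent for $B$, $C$ and $J_*$. With $\tilde u=n^{1/2}(\tilde\vartheta-\vartheta_0)$ we get

$$n^{1/2}(\hat\vartheta-\vartheta_0)=\tilde u+J_*^{-1}\big(S_n(\lambda_*)-J_*\tilde u\big)+o_p(1).$$

This proves our first main result.

THEOREM 4.1. *Suppose Assumption DQM holds, $J_*$ is nonsingular and $\tilde\vartheta$ is $n^{1/2}$-consistent. Then $\hat\vartheta$ has influence function $J_*^{-1}\lambda_*$ and is efficient.*

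**5. Functionals with constraints and estimated parameter.** Let $T_n$ have influence function $D$. To use the constraint we need an estimator of $b=\langle\psi,D\rangle$.

Put $m=\lfloor n^{1/2}\rfloor$ and cut the residuals at $\vartheta$ into $\lfloor n/m\rfloor$ blocks of length $m$. From each block generate a series of length $m$ with $F_\vartheta$, always starting from $Y_{1-r(m)},\dots,Y_0$. For each series compute the pair $(m^{1/2}T_m,\Psi_m(\vartheta))$. Call the empirical distribution of these pairs the *block distribution*.

Let $\vartheta=\vartheta_n$ be a local sequence. Under $Q_n$ and given $\mathcal F_0$, the pairs are i.i.d. Their law is that of the same pair for sample size $m$ and parameter $\vartheta_n=\vartheta_0+o(m^{-1/2})$. Under that law, Lemmas 2.2 and 2.3 give

$$\big(m^{1/2}(T_m-\kappa),\Psi_m(\vartheta_n)\big)=\big(S_m(D,\vartheta_n),S_m(\psi,\vartheta_n)\big)+o_p(1).$$

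The right side is a martingale up to $o_p(1)$. The conditioning argument in the proof of Theorem 3.1, now with $\mathcal F_0$, shows that its conditional law tends in probability to the centered normal law whose covariance is the Gram matrix of $(D,\psi)$. By the law of large numbers the block distribution, shifted by $m^{1/2}\kappa$ in the first coordinate, has the same limit.

The interquartile range of any linear combination of its coordinates, divided by that of $N(0,1)$, thus estimates the corresponding standard deviation. Polarization gives a consistent estimator $\hat b$ of $b$, which we compute at $\tilde\vartheta$. Now define

$$W_n(\vartheta)=M_n(\vartheta)-n^{-1/2}\hat b^\top\hat C^{-1}\Psi_n(\vartheta),\qquad\hat\kappa=W_n(\tilde\vartheta)+n^{1/2}\Delta W_n\,(\hat\vartheta-\tilde\vartheta).\tag{5.1}$$

THEOREM 5.1. *Suppose the assumptions of Theorem 4.1 hold and $T_n$ has influence function $D$. Then $\hat\kappa$ has influence function $\Pi D$. If $T_n$ is regular, then $\hat\kappa$ is efficient.*

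PROOF. By Theorem 3.1 and (4.3), with $c$ as in (2.4),

$$n^{1/2}(W_n(\vartheta_n)-\kappa)=S_n(\bar D-b^\top C^{-1}\psi)+c^\top u_n+o_p(1)$$

for every local sequence. Hence $n^{1/2}\Delta W_n=c^\top+o_p(1)$, and

$$n^{1/2}(\hat\kappa-\kappa)=S_n(\bar D-b^\top C^{-1}\psi)+n^{1/2}c^\top(\hat\vartheta-\vartheta_0)+o_p(1).$$

Now use Theorem 4.1 and (2.4). □

REMARK 5.1. Any other efficient estimator of $\vartheta$ may be used in (5.1). The asymptotic variance of $\hat\kappa$ is

$$\|D\|^2-\|D^\circ\|^2-b^\top C^{-1}b+c^\top J_*^{-1}c.$$

The first term is estimated from the block distribution, the second from the shuffle distribution and the others by the matrices above. This gives asymptotically valid confidence intervals.

The result also holds for many functionals at once. Let $I$ be countable, let $T_n(i)$ have influence function $D_i$ for $\kappa(i)$, and define $\hat\kappa(i)$ by (5.1) for each $i\in I$.

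THEOREM 5.2. *Suppose the assumptions of Theorem 4.1 hold and $Z_n=n^{1/2}(T_n-\kappa)$ is asymptotically tight in $\ell_\infty(I)$. Then $n^{1/2}(\hat\kappa-\kappa)$ converges weakly in $\ell_\infty(I)$ to a tight centered Gaussian process with covariance $\langle\Pi D_i,\Pi D_j\rangle$.*

PROOF. Only tightness remains to be shown. A sequence of processes with tight marginals is asymptotically tight if and only if its oscillation on the cells of suitable finite partitions is asymptotically small in probability [van der Vaart and Wellner (1996), Theorem 1.5.6]. Contiguity preserves this property.

Choose a partition such that, under $Q_n$ and for large $n$, the oscillation of $Z_n$ exceeds $\varepsilon$ with probability at most $\varepsilon^2$. The shuffled process $Z_n^*$ has the same law as $Z_n$. Hence, outside an event of probability $\varepsilon$, the shuffle distribution gives mass at most $\varepsilon$ to oscillations above $\varepsilon$. For all $i$ in the cell of $i_0$, the median of $Z_n^*(i)$ then lies within $\varepsilon$ of the interval between the quantiles of orders $\frac12\pm\varepsilon$ of $Z_n^*(i_0)$. Tightness of $Z_n$ implies $\sup_i\|D_i\|<\infty$, so by Theorem 3.1 this interval has length $O(\varepsilon)+o_p(1)$. Thus $n^{1/2}(M_n(\vartheta_n)-\kappa)$ is asymptotically tight.

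The same argument applies to the quartiles of the block distribution, so $\hat b$ is asymptotically tight. Finally, $n^{1/2}(\hat\kappa-\kappa)$ is a finite linear combination of such processes, with coefficients that are $O_p(1)$ and do not depend on $i$. □

**6. Preliminary estimators.** In familiar models an $n^{1/2}$-consistent estimator is provided by least squares or quasi-likelihood. Here we give a general construction.

THEOREM 6.1. *Suppose (2.1) and (2.2) hold uniformly in $|u|\le\delta_n$ for every sequence $\delta_n\to0$, and $J^\circ$ is nonsingular. If there is a consistent estimator $\check\vartheta$, then there is an $n^{1/2}$-consistent one, and hence an efficient one.*

PROOF. For $j=1,\dots,q$ fix a countable family of Lipschitz functions from $\mathbb X_j$ to $[0,1]$ whose span is dense in the $L_2$-space of every distribution. For $j=0$ take the indicators of a countable generating algebra of cylinder sets of pasts. Enumerate by $i$ all choices of a set $A\subset\{0,\dots,q\}$ with $|A|\ge2$ and of functions $a_j$, $j\in A$, from these families. The products $f^i=\prod_{j\in A}(a_j-Ea_j)$ span a dense subspace of $\mathcal D^\circ$.

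Let $a_{j,t}$ be $a_j$ evaluated at the $j$th component of $X_t(\vartheta)$, or at $\tilde{\mathbf Y}_{t-1}$ if $j=0$. Put

$$G_i(\vartheta)=\frac1n\sum_t\prod_{j\in A}\Big(a_{j,t}-\frac1n\sum_sa_{j,s}\Big),\qquad\Gamma(\vartheta)=\sum_i2^{-i}|G_i(\vartheta)|.$$

With $H_U=n^{-1}\sum_t\prod_{j\in U}(a_{j,t}-Ea_j)$ we have

$$G_i=\sum_{U\subset A}H_U\prod_{j\in A\setminus U}(-H_{\{j\}}).\tag{6.1}$$

All factors are bounded by $1$, and each term has a factor whose index set meets $\{1,\dots,q\}$. At a local sequence, this factor is an average of bounded martingale differences under $Q_n$. So $E|G_i(\vartheta_n)|\le2^{q+1}n^{-1/2}$, and $\Gamma(\vartheta_n)=O_p(n^{-1/2})$.

For a lower bound, let $f\in\mathcal D$ be bounded Lipschitz and let $\varepsilon>0$. By Azuma's inequality, the martingale part of $n^{-1}\sum f_t(X_t(\vartheta_0+u))$ exceeds $\varepsilon|u|+Mn^{-1/2}$ in absolute value with probability at most

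$$2\exp\big(-(\varepsilon n^{1/2}|u|+M)^2/(8\sup|f|^2)\big).$$

The sum of these bounds over all grid points tends to $0$ as $M\to\infty$, uniformly in $n$. The compensator obeys (2.3), now uniformly in $u$. Hence, uniformly over grid points $\vartheta_0+u$ with $|u|\le\delta_n$,

$$\Big|\frac1n\sum_tf_t(X_t(\vartheta_0+u))+\langle f,\lambda\rangle u\Big|\le\varepsilon|u|+O_p(n^{-1/2}).\tag{6.2}$$

For fixed $i$, this applies to each $H_U$ with $U\not\subset\{0\}$, since truncating the past affects only boundedly many terms. Also $H_{\{0\}}=o_p(1)$. Every term of (6.1) other than $H_A$ is a product of at least two such factors, and so is $o_p(|u|+n^{-1/2})$. Thus (6.2) holds with $G_i(\vartheta_0+u)$ in place of the average and with $f=f^i$.

Since $J^\circ$ is nonsingular, finitely many of the vectors $\langle f^i,\lambda\rangle$ span $\mathbb R^d$. It follows that, for some $c_0>0$ and uniformly as above,

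$$\Gamma(\vartheta_0+u)\ge c_0|u|-O_p(n^{-1/2}).\tag{6.3}$$

Among the grid points with $\Gamma\le n^{-1/3}$, let $\vartheta'$ be one nearest to $\check\vartheta$. The grid point $\vartheta_n$ nearest to $\vartheta_0$ qualifies with probability tending to one. So $\vartheta'$ is consistent, and (6.3) gives $\vartheta'-\vartheta_0=O_p(n^{-1/3})$. Let $\tilde\vartheta$ minimize $\Gamma$ over the grid points within $n^{-1/4}$ of $\vartheta'$. Then $\Gamma(\tilde\vartheta)\le\Gamma(\vartheta_n)$ with probability tending to one, and (6.3) gives $n^{1/2}$-consistency. Since $J_*\ge J^\circ$, Theorem 4.1 applies. □

**7. Application to invariant laws.** Let $h_t=h(Y_t,\dots,Y_{t-l})$ be square-integrable, with $l\le r$ fixed. Put $\kappa=E[h_0]$ and $T_n=n^{-1}\sum_th_t$. We assume that

$$\sum_{k=1}^\infty k^{-3/2}\Big\|E\Big(\sum_{t=1}^k(h_t-\kappa)\Bigm|\mathcal F_0\Big)\Big\|<\infty.\tag{7.1}$$

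Maxwell and Woodroofe (2000) show that $\sum_t(h_t-\kappa)$ then differs from a martingale with stationary square-integrable increments by $o(n^{1/2})$ in quadratic mean. Thus $T_n$ has an influence function $D$.

THEOREM 7.1. *Suppose (7.1) and the assumptions of Theorem 4.1 hold. Then $\hat\kappa$ has influence function $\Pi D$. Suppose also that, for each $u\in\mathbb R^d$ and $g\in\mathcal N_0$, the model has stationary solutions at $(\vartheta_0+n^{-1/2}u,P_{n,g})$ under which*

(i) *the law of the observations is within $o(1)$ in total variation of their law under $Q_{n,u,g}$, and*

(ii) *$n\operatorname{Var}T_n$ is bounded.*

*Then $\hat\kappa$ is efficient for $E[h_0]$ in the stationary model.*

PROOF. The first part follows from Theorem 5.1. Let $\kappa_n$ be the expectation of $h_0$ under the stationary alternative. By (i) and Le Cam's third lemma, $n^{1/2}(T_n-\kappa)$ tends under this alternative to a normal law with mean $\langle D,u^\top\lambda+g\rangle$. By (ii), $n^{1/2}(T_n-\kappa_n)$ is centered and uniformly integrable. Hence $n^{1/2}(\kappa_n-\kappa)\to\langle D,u^\top\lambda+g\rangle$, and $T_n$ is regular. □

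EXAMPLE 7.1 (Markov chains). Let $K_n$ and $\pi_n$ be the transition and invariant distributions under the alternative, and $K$ and $\pi$ the true ones. Suppose that

$$\|K_n^t(y,\cdot)-\pi_n\|_V\le La^tV(y)$$

with $V\ge1$, $a<1$ and $L$ independent of $n$, and that the same holds for $K$. This is the usual consequence of drift and minorization conditions that hold uniformly near $\vartheta_0$; note that $dP_{n,g}/dP\to1$ uniformly.

Then $\pi_nV$ is bounded, and $|K_n^th-\pi_nh|\le L'a^{t/2}V^{1/2}$ if $h^2\le V$. This gives (7.1) and (ii) for such $h$. They also hold for all bounded functions of finitely many observations. Condition (i) follows from

$$\|\pi_n-\pi\|_{TV}\le La^t\pi V+t\int\|K_n(y,\cdot)-K(y,\cdot)\|_{TV}\,\pi(dy),$$

since the integral tends to $0$ by (2.1). The form of $F_\vartheta$ plays no role, and $F_\vartheta$ need not be a contraction or continuous in the past.

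EXAMPLE 7.2 (Linear processes). Let $F_\vartheta(x,\mathbf y)=x+m_\vartheta(\mathbf y)$, and let $P$ have a density $p$ with finite Fisher information $I_p$. Then $z\mapsto\sqrt{p(\cdot-z)}$ is Lipschitz and differentiable in $L_2$. By dominated convergence, Assumption DQM holds with $\lambda=-(p'/p)(x)\dot m(\mathbf y)$ whenever $\dot m$ is square-integrable and

$$\frac1n\sum_t\big(m_{\vartheta_0+u}(\tilde{\mathbf Y}_{t-1})-m_{\vartheta_0}(\mathbf Y_{t-1})-u^\top\dot m(\mathbf Y_{t-1})\big)^2=o_p(|u|^2+n^{-1}).\tag{7.2}$$

Now take the linear processes of Schick and Wefelmeyer (2004), with $\psi(x)=x$. Their moving average and autoregression coefficients are continuously differentiable and, together with their gradients, decay geometrically, uniformly near $\vartheta_0$. Let $r\to\infty$ and $r=o(n)$. Then (7.2) holds by dominated convergence.

Let $\mathcal N_0$ consist of bounded Lipschitz functions, so that the Fisher information of $P_{n,g}$ stays bounded. Replacing the innovations before time $-j$ by independent copies, or by zeros, has an effect on $Y_1,Y_2,\dots$ that can be undone by shifting $X_1,X_2,\dots$. The total shift is $O(a^j)$ in mean, for some $a<1$. Since $\|p(\cdot-z)-p\|_1\le I_p^{1/2}|z|$, the process is absolutely regular at a geometric rate, uniformly along the alternatives. This gives (7.1) and (ii) for every bounded measurable $h$.

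For (i), truncating the past in the transitions after time $0$ costs $O(a^r)$ in total variation. So does starting the true and the alternative process from zero at time $-2r$. The remaining $2r$ transitions up to time $0$ have mean squared Hellinger distance $O(1/n)$ each. Hence (i) holds, and $\hat\kappa$ is efficient for all bounded measurable functions of finitely many observations.

In both examples, geometric absolute regularity makes the empirical process of indicators of half-lines or orthants asymptotically tight [Doukhan, Massart and Rio (1995)]. For real-valued observations, Theorem 5.2 therefore yields efficient estimators of the stationary distribution function and of joint distribution functions, uniformly over rational arguments.

For $q=1$ and $l=0$, the additive part of the influence function in these examples is

$$\bar D(x)=\sum_{t\ge1}\big(E(h_t\mid X_1=x)-\kappa\big).\tag{7.3}$$

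This is the influence function that Schick and Wefelmeyer (2004) obtain for linear processes and smooth $h$.

**8. Variance reduction in a special case.** Consider the model $Y_t=\vartheta Y_{t-1}+X_t$ with centered innovations of unknown distribution. Suppose the true process is Gaussian with variance one and $0\le\vartheta<1$, so that the innovation variance is $\sigma^2=1-\vartheta^2$. Expand $h-\kappa=\sum_{k\ge1}c_kH_k$ in orthonormal Hermite polynomials. The empirical estimator has asymptotic variance

$$\sum_{k\ge1}c_k^2\,\frac{1+\vartheta^k}{1-\vartheta^k}.$$

Formula (7.3) gives

$$\bar D(x)=\sum_{k\ge1}c_k\frac{\sigma^k}{1-\vartheta^k}H_k(x/\sigma),$$

and the constraint removes the term $k=1$. Furthermore, $\lambda_*=\lambda=xy/\sigma^2$, $J_*=\sigma^{-2}$ and $\langle D,\lambda\rangle=\sqrt2\,c_2\vartheta/\sigma^2$. By (2.4), the asymptotic variance of $\hat\kappa$ is

$$c_2^2\,\frac{1+\vartheta^2}{1-\vartheta^2}+\sum_{k\ge3}c_k^2\,\frac{(1-\vartheta^2)^k}{(1-\vartheta^k)^2}.$$

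For the step function $h(y)=\mathbf 1[y\le0]$ we have $c_1^2=1/(2\pi)$, $c_2=0$ and $\sum c_k^2=1/4$. The variance of the empirical estimator is at least $(1+\vartheta)/(2\pi(1-\vartheta))$, while that of $\hat\kappa$ is at most $(1-\vartheta^2)(1/4-1/(2\pi))$. At $\vartheta=0.9$ the ratio exceeds $170$.

Subtracting a multiple of the sample mean from the empirical estimator removes only the term $k=1$, and the remaining variance still tends to infinity as $\vartheta\to1$. The variance of $\hat\kappa$ tends to zero.
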